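\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

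\title[One symmetric space for all Einstein solvmanifolds]{One symmetric space for all Einstein solvmanifolds of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski proved that an Einstein solvmanifold is isometric to a subgroup of the triangular group $T(n,\R)\simeq GL(n,\R)/O(n,\R)$, for some $n$ and some scaling of the symmetric metric. We show that $n$ can be taken to be the dimension of the solvmanifold, and that a single scaling serves for all solvmanifolds with $\Ric=-g$, in all dimensions. The size of the matrices is optimal to within one. For matrices of this size, the scale is optimal to within a factor of four, and exactly optimal when the nilradical is at most 2-step. We obtain similar results for Ricci solitons and 2-step nilpotent groups, and we determine all the scales at which the Heisenberg group embeds.
\end{abstract}

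\maketitle

Tamaru \cite{Tam} used parabolic subgroups to find Einstein solvmanifolds inside the symmetric spaces of non-compact type. Jablonski \cite{Jab} then showed that every Einstein solvmanifold lies in a symmetric space. More precisely, a completely solvable Lie group $S$ with a left-invariant Einstein metric is isomorphic and isometric to a subgroup of some $T(n,\R)$, the group of lower triangular matrices with positive diagonal, equipped with a symmetric metric.

The ambient space in that theorem depends on $S$ in two ways. The construction can use matrices whose size is of order $(\dim S)^3$, and the symmetric metric is rescaled by a factor on which there is no control. The last section of \cite{Jab} asks about both.

\begin{question*}
How large must $n$ be, and which scales can occur? Once the scale has been fixed, is there an $n$ which depends only on $\dim S$?
\end{question*}

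To speak of scales we need a reference metric. As in \cite{Jab}, we use the left-invariant symmetric metric on $T(n,\R)$ given at the identity by $|M|_\ft^2=\tr (MM^t)+\tr (M^2)$.

\begin{defin}
Let $S$ be a Lie group with left-invariant metric $g$, and let $c>0$. We say that $S$ \emph{embeds in $T(n,\R)$ at scale $c$} if there is a faithful representation $\phi:S\to T(n,\R)$ which is an isometric embedding of $(S,cg)$.
\end{defin}

\begin{thm}\label{thm:main}
Let $S$ be a completely solvable Lie group of dimension $d$ with a left-invariant Einstein metric, $\Ric=-g$. Then $S$ embeds in $T(d,\R)$ at every scale $c\geq 8$. If the nilradical is abelian or 2-step nilpotent, then $S$ embeds in $T(d,\R)$ at every scale $c\geq2$.
\end{thm}

The normalization leaves out only the flat case, where $S$ is abelian. Notice that the constant does not depend on $d$. By work of B\"ohm and Lafuente \cite{BL}, homogeneous Einstein manifolds of negative scalar curvature are solvmanifolds, and these are isometric to completely solvable groups \cite{Heb,La10}. So we obtain the following.

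\begin{cor}
The symmetric space $GL(d,\R)/O(d,\R)$, with the metric $\frac18|\cdot|_\ft^2$, contains an isometric copy of every $d$-dimensional homogeneous manifold with $\Ric=-g$, as the orbit of a group of triangular matrices.
\end{cor}

There is little room to improve either the dimension or the scale.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For each $d\geq3$, some $S$ as in Theorem \ref{thm:main} has no faithful representation into $T(d-2,\R)$.
\item For each $c_0<2$, some $S$ as in Theorem \ref{thm:main}, with abelian nilradical, does not embed in $T(\dim S,\R)$ at any scale $c\le c_0$.
\end{enumerate}
\end{thm}

Thus the constant $2$ in Theorem \ref{thm:main} is optimal, while the best replacement for $8$ lies between $2$ and $8$. We have not determined it. If all left-invariant metrics on these groups are allowed, then we can give the optimal dimension exactly.

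\begin{thm}\label{thm:all}
Let $S$ be a group as in Theorem \ref{thm:main}, now equipped with an arbitrary left-invariant metric. Then $S$ embeds in $T(d,\R)$ at every sufficiently large scale. For each $d\geq2$, there is such a group and metric which does not embed in $T(d-1,\R)$ at any scale.
\end{thm}

Jablonski also embeds Ricci soliton solvmanifolds and 2-step nilpotent groups. Both results have quantitative forms.

\begin{thm}\label{thm:soliton}
Let $S$ be a simply-connected, completely solvable Lie group of dimension $d$ with a left-invariant metric such that $\Ric+\Id$ is a derivation. Then, at every scale $c\geq8$, $S$ embeds in $T(d,\R)$ if it is not nilpotent, and in $T(d+1,\R)$ if it is.
\end{thm}

\begin{thm}\label{thm:2step}
A simply-connected, 2-step nilpotent Lie group of dimension $d$, with a left-invariant metric satisfying $\Ric\geq-\kappa g$, embeds in $T(d+1,\R)$ at every scale $c\geq2\kappa$. The factor $2$ is optimal: the Heisenberg group with orthonormal basis $X,Y,[X,Y]$, for which $\kappa=\frac12$, embeds in some $T(n,\R)$ at scale $c$ if and only if $c\geq1$.
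\end{thm}

The value $c=1$ for the Heisenberg group was observed in \cite{Jab}, where it is asked whether smaller values occur and whether there is a least one.

Later work on this subject has classified soliton subgroups of small codimension \cite{DST} or of a fixed ambient space \cite{CS}, and has extended Tamaru's construction to other ambient spaces \cite{KP}. We know of no earlier result giving a scale which is uniform in $S$.

\section{Preliminaries}\label{sec:prelim}

All our groups are simply-connected; for a negative Einstein metric this is automatic. Connected Lie subgroups of $T(n,\R)$ are closed and simply-connected. Hence an embedding at scale $c$ is the same as a Lie algebra homomorphism $\phi:\fs\to\ft(n,\R)$ with
\[ |\phi(U)|_\ft^2=c\,|U|^2\qquad\text{for all }U\in\fs, \]
and we work with Lie algebras from now on.

\subsection*{Norms of triangular matrices}
We write $\|M\|^2=\tr(MM^t)$ for the Frobenius norm. For the symmetric inner product on $\ft(n,\R)$, the diagonal matrices are orthogonal to the strictly lower triangular ones. We have $|M|^2_\ft=2\|M\|^2$ on the former and $|M|^2_\ft=\|M\|^2$ on the latter. If $M^\circ$ is the trace-free part of $M$, then
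\begin{equation}\label{eq:twist}
|M^\circ+x\Id|_\ft^2=|M|_\ft^2-\tfrac2n(\tr M)^2+2nx^2\qquad\text{for }x\in\R.
\end{equation}

\subsection*{Ricci curvature}
Let $\fn$ be a nilpotent metric Lie algebra with orthonormal basis $\{e_i\}$, and put $E_i=\ad e_i$. Its Ricci operator is
\begin{equation}\label{eq:ricn}
\Ric_\fn=\tfrac12(P-Q),\qquad P=\tfrac12\sum_iE_iE_i^t,\qquad Q=\sum_iE_i^tE_i .
\end{equation}
Equivalently, $P$ and $Q$ are given by
\begin{equation}\label{eq:PQ}
PX=\tfrac12\sum_{i,j}\ip{X,[e_i,e_j]}[e_i,e_j],\qquad \ip{QX,Y}=\tr\big((\ad X)^t\ad Y\big).
\end{equation}
Both commute with every symmetric derivation, as one sees by taking $\{e_i\}$ to be an eigenbasis of the derivation.

Now let $\fs=\fa\ltimes\fn$ be an orthogonal sum, where $\fa$ is abelian and acts by symmetric operators. Define $H\in\fa$ by $\ip{H,A}=\tr\ad A$. Then the Ricci operator of $\fs$ preserves $\fa$ and $\fn$, and
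\begin{equation}\label{eq:rics}
\ip{\Ric A,A}=-\tr(\ad A)^2\quad\text{for }A\in\fa,\qquad \Ric|_\fn=\Ric_\fn-\ad H .
\end{equation}
For these formulas see \cite{Wol}, or \cite[Section 2.2]{KP}. Here and below, $\ad U$ denotes the operator on $\fn$ unless we say otherwise.

\subsection*{Einstein solvmanifolds and solitons}
Suppose that $\fs$ is completely solvable and that $\Ric+\Id$ is a derivation. This includes the Einstein case. Let $\fn$ be the nilradical and $\fa=\fn^\perp$. We use the following results of Heber and Lauret; see \cite[Theorem 4.8]{La11}, and \cite{Heb,La01} for the positivity.
\begin{enumerate}
\item[(S1)] The subspace $\fa$ is an abelian subalgebra. For $A\in\fa$ the operator $\ad A$ is normal, hence symmetric as its eigenvalues are real.
\item[(S2)] We have $|A|^2=\tr(\ad A)^2$ for $A\in\fa$.
\item[(S3)] The operator $D=\Ric_\fn+\Id$ is a positive definite derivation of $\fn$.
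\end{enumerate}
By \eqref{eq:ricn}, $D$ commutes with $\ad\fa$. In the Einstein case, \eqref{eq:rics} gives $D=\ad H$.

\section{Embedding at a prescribed scale}

One construction covers all the groups above.

\begin{defin}
A metric Lie algebra is \emph{graded} if it is an orthogonal sum $\fs=\fa\oplus\fn$ such that
\begin{enumerate}
\item $\fn$ is a non-zero nilpotent ideal,
\item $\fa$ is an abelian subalgebra, possibly zero, acting on $\fn$ by symmetric operators,
\item $\fn$ has a symmetric, positive definite derivation $D$ which commutes with $\ad\fa$.
\end{enumerate}
If $\lambda_{\min}$ and $\lambda_{\max}$ are the extreme eigenvalues of $D$, we set $\theta=1-\lambda_{\min}/\lambda_{\max}<1$.
\end{defin}

The admissible metric Lie algebras of \cite{Jab} are graded, with $D\in\ad\fa$.

\begin{thm}\label{thm:general}
Let $S$ be a simply-connected Lie group whose metric Lie algebra is graded, and let $\kappa,\delta\geq0$. Assume that $\tr(\ad A)^2\leq\kappa|A|^2$ for $A\in\fa$, and that
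\begin{equation}\label{eq:pinch}
-\kappa\Id\ \leq\ \Ric_\fn-B\ \leq\ (\delta-\kappa)\Id
\end{equation}
for some symmetric derivation $B$ of $\fn$. Put $n=\dim\fn+\max\{1,\dim\fa\}$. Then $S$ embeds in $T(n,\R)$ at every positive scale
\[ c\geq\max\{2\kappa,\ 8\theta^2(\kappa+\delta)\}. \]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:soliton}, given Theorem \ref{thm:general}]
By (S1)--(S3), the hypotheses hold with $\kappa=1$, $\delta=0$ and $B=\Ric_\fn+\Id$. This gives every $c\geq8$.

If $\fn$ is at most 2-step, keep $B$, but take $D$ to be $\Id$ on $[\fn,\fn]^\perp$ and $2\Id$ on $[\fn,\fn]$. This is a derivation. It commutes with $\ad\fa$, since symmetric derivations preserve both subspaces. Now $\theta\leq\frac12$, and we get every $c\geq2$.
\end{proof}

\subsection{Strategy}
In \cite{Jab}, the induced metric is corrected one eigenspace of $D$ at a time by adding representations, and each addition increases both $n$ and $c$. We keep a single representation and vary the inner product on the space where it acts. Step 1 bounds $\|\ad X\|$ in terms of Ricci curvature, independently of the dimension. Step 2 uses this bound to solve a non-linear equation for the inner product, which produces the right metric on $\fn$. Step 3 corrects the metric on $\fa$ with characters.

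\subsection{Tactics}
For $A\in\fa$ and $X\in\fn$, let $A+X$ act on $\R\oplus\fn$ by
\[ \begin{pmatrix}0&0\\ DX&\ad(A+X)\end{pmatrix}. \]
This is a representation of $\fs$, because $D[A+X,A'+X']=[A+X,DX']-[A'+X',DX]$. It is the classical affine representation attached to a non-singular derivation, cf.\ \cite{Sch}.

Let $\fn=\bigoplus\fn_\alpha$ be the orthogonal decomposition into joint eigenspaces of $D$ and $\ad\fa$. Let $K$ be a positive definite operator on $\fn$ which preserves each $\fn_\alpha$. Conjugating by $\diag(1,K^{1/2}D^{-1})$, we obtain the representation
\begin{equation}\label{eq:rho}
\rho_K(A+X)=\begin{pmatrix}0&0\\ K^{1/2}X&\ \ad A+K^{1/2}L_XK^{-1/2}\end{pmatrix},\qquad L_X=D^{-1}(\ad X)D .
\end{equation}
Choose an orthonormal basis of $\R\oplus\fn$ which begins with $(1,0)$ and continues through the $\fn_\alpha$ in order of increasing eigenvalue of $D$. In this basis, $\rho_K(\fa)$ is diagonal and $\rho_K(\fn)$ is strictly lower triangular. In particular, these two subspaces are orthogonal.

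\section{Step 1: Bounding the bracket}

\begin{lemma}\label{lem:step1}
Let $\fn$ be a nilpotent metric Lie algebra which satisfies \eqref{eq:pinch} for a symmetric derivation $B$ and some $\kappa,\delta\geq0$. Then $\|\ad X\|^2\leq2(\kappa+\delta)|X|^2$ for all $X\in\fn$.
\end{lemma}

The Ricci operator only sees the difference $P-Q$, and we must bound $Q$ alone. We do so by applying the Cauchy--Schwarz inequality to two tensors whose inner product involves the product of $P$ and $Q$.

Give the skew-symmetric bilinear maps $\fn\times\fn\to\fn$ the inner product $\ip{\sigma,\tau}=\sum_{i,j}\ip{\sigma(e_i,e_j),\tau(e_i,e_j)}$. Fix $X\in\fn$, put $E=\ad X$, and define a skew-symmetric operator $J$ by $\ip{JY,Z}=\ip{X,[Y,Z]}$. Our two tensors are
\begin{align*}
\sigma(Y,Z)&=E^t[Y,Z]-[E^tY,Z]-[Y,E^tZ],\\
\tau(Y,Z)&=(\ad JY)^tZ-(\ad JZ)^tY .
\end{align*}

\begin{lemma}\label{lem:identities}
In any nilpotent metric Lie algebra,
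\[ \|\sigma\|^2=4\tr\big(\Ric_\fn[E,E^t]\big),\qquad \|\tau\|^2=-4\tr\big(\Ric_\fn J^tJ\big),\qquad \ip{\sigma,\tau}=4\ip{PX,QX}. \]
\end{lemma}

\begin{proof}
The first identity is the usual moment map computation, as in \cite{Heb,La01}. Let $\mu$ be the bracket, and let $\pi$ be the natural action of $\mathfrak{gl}(\fn)$ on bilinear maps, so that $\pi(F)\mu=F\mu(\cdot,\cdot)-\mu(F\cdot,\cdot)-\mu(\cdot,F\cdot)$. We have $\pi(F)^t=\pi(F^t)$ and
\begin{equation}\label{eq:moment}
\ip{\pi(F)\mu,\mu}=2\tr(PF)-2\tr(QF)=4\tr(\Ric_\fn F).
\end{equation}
Since $\sigma=\pi(E^t)\mu$ and $\pi(E)\mu=0$, we get $\|\sigma\|^2=\ip{\pi([E,E^t])\mu,\mu}$, as required.

For the second identity, note that $\ip{\tau(e_i,e_j),e_k}=\ip{E_kJe_j,e_i}-\ip{E_kJe_i,e_j}$. As $JJ^t=J^tJ$, this gives
\[ \|\tau\|^2=\sum_k\|E_kJ-(E_kJ)^t\|^2=2\tr(QJ^tJ)-2\sum_k\tr(JE_kJE_k). \]
Put $T_{kij}=\ip{JE_ke_i,e_j}=\ip{X,[[e_k,e_i],e_j]}$. The Jacobi identity says that $T_{kij}-T_{kji}=-T_{ijk}$. Squaring and summing over all indices, we find
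\[ \sum_k\tr(JE_kJE_k)=\sum_{i,j,k}T_{kij}T_{kji}=\tfrac12\sum_{i,j,k}T_{kij}^2=\tfrac12\sum_k\|JE_k\|^2=\tr(PJ^tJ). \]
Hence $\|\tau\|^2=2\tr((Q-P)J^tJ)$, which is the second identity.

For the third, the skew-symmetry of $\sigma$ gives
\[ \ip{\sigma,\tau}=2\sum_i\tr\big(\ad(Je_i)\circ\sigma(e_i,\cdot)\big),\qquad\text{where }\ \sigma(e_i,\cdot)=[E^t,E_i]-\ad(E^te_i). \]
The term $\ad(E^te_i)$ contributes nothing, because the Killing form of $\fn$ vanishes. The other term contributes
\[ \tr\big(\ad(Je_i)[E^t,E_i]\big)=\tr\big(E^t[E_i,\ad(Je_i)]\big)=\tr\big(E^t\ad[e_i,Je_i]\big). \]
By \eqref{eq:PQ}, $\sum_i[e_i,Je_i]=2PX$. Therefore $\ip{\sigma,\tau}=4\tr(E^t\ad PX)=4\ip{QX,PX}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step1}]
Let $q$ be the largest eigenvalue of $Q$. We must show that $q\leq2(\kappa+\delta)$, and we may assume $q>0$. Since $Q$ commutes with $B$, there is a unit vector $X$ with $QX=qX$ and $BX=\lambda X$. Put $p=\ip{PX,X}$, so that $\|E\|^2=q$ and $\|J\|^2=2p$.

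As $B$ is a symmetric derivation, we have $[B,E]=\lambda E$ and $BJ+JB=\lambda J$. It follows that $\tr(B[E,E^t])=\lambda q$ and $\tr(BJ^tJ)=\lambda p$. For $M=\Ric_\fn-B$, the hypothesis gives
\[ \tr(M[E,E^t])\leq\delta q,\qquad \tr(MJ^tJ)\geq-2\kappa p,\qquad \ip{MX,X}\geq-\kappa. \]
So Lemma \ref{lem:identities} yields
\begin{equation}\label{eq:three}
\|\sigma\|^2\leq4(\lambda+\delta)q,\qquad\|\tau\|^2\leq4(2\kappa-\lambda)p,\qquad\ip{\sigma,\tau}=4pq,
\end{equation}
while \eqref{eq:ricn} yields
\begin{equation}\label{eq:diff}
q\leq p+2\kappa-2\lambda .
\end{equation}
The first inequality in \eqref{eq:three} shows that $\lambda\geq-\delta$.

If $p\leq\lambda+\delta$, then \eqref{eq:diff} gives $q\leq2\kappa+\delta-\lambda\leq2\kappa+2\delta$. Otherwise $p>\lambda+\delta\geq0$. Then $2\kappa-\lambda\geq0$ by \eqref{eq:three}, and the Cauchy--Schwarz inequality gives
\[ pq\leq(\lambda+\delta)(2\kappa-\lambda)\leq p\,(2\kappa-\lambda). \]
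In this case $q\leq2\kappa-\lambda\leq2\kappa+\delta$.
\end{proof}

\section{Step 2: Prescribing the metric on $\fn$}

\begin{lemma}\label{lem:step2}
Let $\fs$ be graded, with $\|\ad X\|^2\leq q|X|^2$ for $X\in\fn$. For each positive $c\geq4\theta^2q$, there is a $K$ such that $|\rho_K(X)|_\ft^2=c|X|^2$ for all $X\in\fn$.
\end{lemma}

\begin{proof}
Define a positive semi-definite operator $\Psi(K)$ on $\fn$ by
\[ \ip{\Psi(K)X,X}=\|K^{1/2}L_XK^{-1/2}\|^2. \]
By \eqref{eq:rho}, the equation to be solved is
\begin{equation}\label{eq:fixed}
K+\Psi(K)=c\Id .
\end{equation}
Let $\mathcal K$ be the set of symmetric operators on $\fn$ which preserve each $\fn_\alpha$ and satisfy $\frac c2\Id\leq K\leq c\Id$. It is compact and convex. We claim that the continuous map $K\mapsto c\Id-\Psi(K)$ sends $\mathcal K$ to itself.

Take $K\in\mathcal K$. For $X\in\fn_\alpha$, the operator $K^{1/2}L_XK^{-1/2}$ maps each $\fn_\beta$ into $\fn_{\alpha+\beta}$. Operators coming from different $\alpha$ occupy different blocks and so are orthogonal. Thus $\Psi(K)$ preserves each $\fn_\alpha$.

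Next let $X\in\fn_\alpha$, with $DX=\lambda X$. On the $\nu$-eigenspace of $D$ we have $L_X=\frac{\nu}{\nu+\lambda}\ad X$. This vanishes unless $\nu+\lambda\leq\lambda_{\max}$, and in that case $\frac{\nu}{\nu+\lambda}=1-\frac{\lambda}{\nu+\lambda}\leq\theta$. Hence $\|L_X\|\leq\theta\|\ad X\|$. The ratio of any two eigenvalues of $K$ is at most $2$, so
\[ \ip{\Psi(K)X,X}\leq2\|L_X\|^2\leq2\theta^2q|X|^2\leq\tfrac c2|X|^2. \]
Therefore $0\leq\Psi(K)\leq\frac c2\Id$, which proves the claim. Brouwer's fixed point theorem now gives a solution of \eqref{eq:fixed}.
\end{proof}

\section{Step 3: Prescribing the metric on $\fa$}

We now finish the proof of Theorem \ref{thm:general}. As in the third step of \cite{Jab}, we add characters of $\fs$. One of them can be absorbed into the trace of $\rho_K$, which saves a dimension.

By Lemma \ref{lem:step1}, we may apply Lemma \ref{lem:step2} with $q=2(\kappa+\delta)$. Let $\rho=\rho_K$ be the resulting representation, of size $N=\dim\fn+1$. If $\fa=0$, we are done. Otherwise let $r=\dim\fa$, and let $\rho^\circ$ be the trace-free part of $\rho$. This is again a representation, and it agrees with $\rho$ on $\fn$. For $A\in\fa$,
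\[ |\rho^\circ(A)|_\ft^2\leq|\rho(A)|_\ft^2=2\tr(\ad A)^2\leq2\kappa|A|^2\leq c|A|^2. \]
A positive semi-definite form on $\fa$ is a sum of $r$ squares. So there are $\chi_1,\dots,\chi_r\in\fa^*$ with
\[ c|A|^2-|\rho^\circ(A)|_\ft^2=2N\chi_1(A)^2+2\chi_2(A)^2+\dots+2\chi_r(A)^2. \]
Extended by zero on $\fn$, each $\chi_i$ is a one-dimensional representation of $\fs$. Set
\[ \phi=(\rho^\circ+\chi_1\Id)\oplus\chi_2\oplus\dots\oplus\chi_r . \]
This representation is lower triangular, of size $N+r-1=\dim\fs$. We have $|\phi(\cdot)|_\ft^2=c|\cdot|^2$ on $\fn$ by Lemma \ref{lem:step2}, and on $\fa$ by \eqref{eq:twist}. Finally, $\phi(\fa)$ is diagonal and $\phi(\fn)$ is strictly lower triangular, so they are orthogonal. Theorem \ref{thm:general} follows.

\section{Beyond Einstein metrics}\label{sec:beyond}

\subsection{Bounded Ricci curvature}
For all graded algebras, and so for all the admissible algebras of \cite{Jab}, the Ricci curvature alone controls the scale.

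\begin{cor}
Let $S$ be simply-connected with graded metric Lie algebra, and suppose $-g\leq\Ric\leq g$. Then $S$ embeds in $T(n,\R)$ at every scale $c\geq24$, where $n=\dim\fn+\max\{1,\dim\fa\}$.
\end{cor}

\begin{proof}
By \eqref{eq:rics}, Theorem \ref{thm:general} applies with $B=\ad H$, $\kappa=1$ and $\delta=2$.
\end{proof}

\subsection{2-step nilpotent groups}
We prove the existence statement of Theorem \ref{thm:2step}. A 2-step nilpotent metric Lie algebra is graded, with $\fa=0$ and with $D$ equal to $\Id$ on $[\fn,\fn]^\perp$ and $2\Id$ on $[\fn,\fn]$. Here $\theta=\frac12$. The operator $Q$ vanishes on $[\fn,\fn]$. On $[\fn,\fn]^\perp$ we have $P=0$, and so $Q=-2\Ric\leq2\kappa\Id$ there. Lemma \ref{lem:step2} with $q=2\kappa$ now gives every scale $c\geq2\kappa$.

\subsection{Arbitrary left-invariant metrics}
We prove the existence statement of Theorem \ref{thm:all}. All we use is that $\fs=\fa\oplus\fn$ is graded for some inner product, with $D=\ad A_0$ and $A_0\in\fa$.

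Write $\fa=\R A_0\oplus\fa'$ and $\fm=\fa'\oplus\fn$, and let $\pr:\fs\to\fm$ be the projection along $A_0$. For $U=A+X$, let $\Lambda_U$ be the operator on $\fm$ which is $0$ on $\fa'$ and $\ad A+L_X$ on $\fn$. Then
\[ \psi(U)=\begin{pmatrix}0&0\\ \pr U&\Lambda_U\end{pmatrix} \]
is a representation on the $d$-dimensional space $\R\oplus\fm$. Indeed, it is $\rho_{\Id}$ together with extra entries in the first column which are characters of $\fs$. It preserves a full flag.

Let $h$ be an inner product on $\fm$, and let $\chi\in\fs^*$ satisfy $\chi(\fn)=0$ and $\chi(A_0)>0$. Give $\R\oplus\fm$ the orthogonal sum of the standard inner product on $\R$ and $ch$. In an orthonormal basis adapted to the flag, $\phi=\psi^\circ+\sqrt{c/(2d)}\,\chi\Id$ is lower triangular. By \eqref{eq:twist}, it induces on $\fs$ the quadratic form
\[ c\,\big(\pr^*h+\chi^2+c^{-1}b_h\big),\qquad b_h(U)=\tr(\Lambda_U\Lambda_U^*)+\tr(\Lambda_U^2)-\tfrac2d(\tr\Lambda_U)^2. \]
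Here the adjoint is taken with respect to $h$, so $b_h$ does not depend on $c$. For $Y\in\fn$, let $\gamma_Y$ be the inner automorphism $\mathrm{Ad}(\exp Y)$ of $\fs$. We may precompose $\phi$ with $\gamma_Y^{-1}$. It is therefore enough, given an inner product $g$ on $\fs$, to solve
\[ F_\epsilon(Y,h,\chi):=(\gamma_Y^{-1})^*\big(\pr^*h+\chi^2+\epsilon b_h\big)=g \]
for all small $\epsilon>0$. This will follow from the implicit function theorem once we show that $F_0$ is a diffeomorphism onto the set of all inner products.

The forms $\pr^*h+\chi^2$ are exactly the inner products $g'$ for which $A_0\perp\fn$. The data are recovered smoothly and uniquely by $\chi=g'(A_0,\cdot)/\sqrt{g'(A_0,A_0)}$ and $h=(g'-\chi^2)|_\fm$. Now $g'=\gamma_Y^*g$ has $A_0\perp\fn$ precisely when $\gamma_YA_0$ is the unique point of $A_0+\fn$ which is $g$-orthogonal to $\fn$. That point depends smoothly on $g$. Finally, the map
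\[ Y\mapsto\gamma_YA_0=A_0-DY-\tfrac12[Y,DY]-\cdots \]
is a diffeomorphism from $\fn$ to $A_0+\fn$, since its component in the $\lambda$-eigenspace of $D$ is $-\lambda Y_\lambda$ plus a polynomial in the components $Y_\nu$ with $\nu<\lambda$. So $F_0$ has a smooth inverse, as required.

\section{Lower bounds}\label{sec:lower}

\subsection{The dimension}
We prove Theorem \ref{thm:sharp}(i) and the last statement of Theorem \ref{thm:all}. The latter is clear for $d=2$, since $T(1,\R)$ is abelian. For $d\geq3$ we use filiform nilradicals. Their Einstein extensions were found in \cite{La02}, and the lower bound on their representations is well known, cf.\ \cite{BM}. We give the details because we need the equality case.

Let $\ell=d-3$. Let $\fn$ have orthonormal basis $X,Y_0,\dots,Y_\ell$, with non-zero brackets
\[ [X,Y_{i-1}]=\sqrt{i(\ell+1-i)}\;Y_i,\qquad1\leq i\leq\ell. \]
Put $s=\frac12\sum_{i=1}^\ell i(\ell+1-i)\geq\ell/2$. By \eqref{eq:ricn}, $\Ric_\fn X=-sX$ and $\Ric_\fn Y_i=(i-\ell/2)Y_i$. Thus $D=\Ric_\fn+(s+1)\Id$ satisfies
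\[ DX=X,\qquad DY_i=(\lambda+i)Y_i,\qquad\text{where }\lambda=s+1-\ell/2>0, \]
and so it is a derivation. By \eqref{eq:moment}, $\tr(\Ric_\fn D)=0$; that is, $\tr D^2=(s+1)\tr D$. Let $\fs=\R A\ltimes\fn$ with $\ad A=D$, $A\perp\fn$ and $|A|^2=\tr D$. Then $H=A$, and \eqref{eq:rics} gives $\Ric=-(s+1)\Id$. After rescaling, $S$ is as in Theorem \ref{thm:main}.

Let $\phi:\fs\to\ft(n,\R)$ be faithful. Since $\phi(Y_\ell)\neq0$, some word of length $\ell+1$ in $\phi(X)$ and $\phi(Y_0)$ is non-zero on some generalized eigenspace of $\phi(A)$. Each letter raises the generalized eigenvalue by $1$ or by $\lambda$. So $\phi(A)$ has an increasing sequence of $\ell+2=d-1$ eigenvalues with gaps in $\{1,\lambda\}$. In particular $n\geq d-1$, which proves Theorem \ref{thm:sharp}(i).

Now suppose that $n=d-1$, and count parameters. The diagonal part $\Delta$ of $\phi(A)$ has distinct entries, and it lies on one of finitely many lines $\Delta_0+\R\Id$. We have $\phi(A)=u\Delta u^{-1}$ for some unipotent lower triangular $u$. The matrices $u^{-1}\phi(X)u$ and $u^{-1}\phi(Y_0)u$ lie in the eigenspaces of $[\Delta_0,\cdot\,]$ on $\ft(n,\R)$ for the eigenvalues $1$ and $\lambda$. Each of these has dimension at most $n-1$, because the entries of $\Delta_0$ are distinct.

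Since $A,X,Y_0$ generate $\fs$, the form $c^{-1}|\phi(\cdot)|_\ft^2$ is a smooth function of $u$, $\Delta$, these two matrices and $c$. The number of parameters is at most
\[ \frac{n(n-1)}2+1+2(n-1)+1=\frac{d(d+1)}2-1. \]
The inner products on $\fs$ form a manifold of dimension $d(d+1)/2$. Hence those which embed in $T(d-1,\R)$ at some scale form a set of measure zero. This completes the proof of Theorem \ref{thm:all}.

\subsection{The scale for Einstein solvmanifolds}\label{sec:scale}
We prove Theorem \ref{thm:sharp}(ii). Fix an integer $k\geq3$. For $r$ large and $m=k^2(r+1)$, there are unit vectors $t_1,\dots,t_m\in\R^r$ which are linearly independent over $\mathbb Q$ and satisfy $|\ip{t_i,t_j}|\leq k^{-2}$ for $i\neq j$. Indeed, independent uniformly distributed unit vectors have the first property almost surely, and each pair fails the second with probability at most $2e^{-r/(2k^4)}$.

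Let $\fn=\R^m$ be abelian, with its standard orthonormal basis $\{e_i\}$. Let $\fa$ be the span of $\Id$ and the matrices $A_j=\diag(t_{1j},\dots,t_{mj})$, $1\leq j\leq r$, with $|A|^2=\tr A^2$. In the orthogonal sum $\fs=\fa\ltimes\fn$ we have $H=\Id$, so $\Ric=-\Id$ by \eqref{eq:rics}. The dimension satisfies $m< d\leq m+r+1$.

Suppose that $\phi$ embeds $\fs$ in $\ft(d,\R)$ at scale $c$. For $1\leq v\leq d$, let $b_v\in\R^r$ be the vector whose $j$-th coordinate is the diagonal entry $\phi(A_j)_{vv}$. Then
\begin{equation}\label{eq:cost}
cm=c\sum_j|A_j|^2=\sum_j|\phi(A_j)|_\ft^2\geq2\sum_v|b_v|^2.
\end{equation}

For each $i$, choose a non-zero entry $(u,v)$ of $\phi(e_i)$ with $u-v$ as small as possible. Comparing the $(u,v)$ entries in $[\phi(A_j),\phi(e_i)]=t_{ij}\phi(e_i)$ gives $b_u-b_v=t_i$. Join $u$ to $v$ by an edge. We obtain a graph with $d$ vertices and $m$ edges. It has no cycles, by the rational independence of the $t_i$. So it is a forest with $d-m\leq r+1$ components.

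The vertices of a tree, with fewer than $k$ exceptions, can be divided into groups of $k$ vertices at mutual distance at most $2k$. To see this, choose a root. If there are at least $k$ vertices, take a deepest vertex $w$ having at least $k$ descendants, counting itself. All its descendants are within distance $k$ of $w$. Remove the $k$ deepest of them to form a group. What remains is a tree or is empty, and we repeat. Applied to each component, this produces at least
\[ \frac{m-k(r+1)}k=\frac mk\Big(1-\frac1k\Big) \]
disjoint groups.

If $u$ and $v$ are at distance $p\leq2k$, then $b_u-b_v$ is a signed sum of $p$ distinct vectors $t_i$. Hence $|b_u-b_v|^2\geq p-p^2k^{-2}\geq p(1-2/k)$. In a group $G$, at most $k-1$ pairs are adjacent, so the distances between its pairs add up to at least $2\binom k2-(k-1)=(k-1)^2$. Therefore
\[ \sum_{v\in G}|b_v|^2\geq\frac1k\sum_{\{u,v\}\subset G}|b_u-b_v|^2\geq\frac{(k-1)^2}k\Big(1-\frac2k\Big). \]
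Summing over the groups and using \eqref{eq:cost}, we get $c\geq2(1-1/k)^3(1-2/k)$. This exceeds $c_0$ when $k$ is large.

\subsection{The scale for the Heisenberg group}
For arbitrary matrices, the best commutator bound is the B\"ottcher--Wenzel inequality $\|[X,Y]\|\leq\sqrt2\,\|X\|\|Y\|$ \cite{BW}. It would give only $c\geq\frac12$. The Heisenberg relations remove the factor $\sqrt2$.

\begin{lemma}\label{lem:heis}
If $X$ and $Y$ are real $n\times n$ matrices which commute with $[X,Y]$, then $\|[X,Y]\|\leq\|X\|\|Y\|$.
\end{lemma}

\begin{proof}
The pairs as in the statement with $\|X\|=\|Y\|=1$ form a compact set. Choose one which maximizes $a=\|[X,Y]\|$. We may assume $a>0$, and we put $W=[X,Y]/a$.

The relations are preserved by rescaling $X$ and $Y$, and by simultaneous conjugation by $e^{tF}$ with $F$ symmetric. Under this conjugation, the derivative of $\log\|M\|$ at $t=0$ is $\tr(F[M,M^t])/\|M\|^2$. So maximality gives
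\[ [W,W^t]=[X,X^t]+[Y,Y^t]. \]
We pair this equation with $[W,W^t]$ in the Frobenius inner product. Since $[X,W]=0$,
\[ \ip{[X,X^t],[W,W^t]}=\|[X^t,W]\|^2-\|[X,W]\|^2\geq\ip{[X^t,W],Y}^2=\ip{W,[X,Y]}^2=a^2. \]
The same bound holds for $Y$. Hence $2a^2\leq\|[W,W^t]\|^2=2\|WW^t\|^2-2\|W^2\|^2\leq2$.
\end{proof}

Let $\phi$ embed the Heisenberg algebra of Theorem \ref{thm:2step} at scale $c$. The matrix $\phi([X,Y])$ is strictly lower triangular, and $\|\cdot\|\leq|\cdot|_\ft$ on $\ft(n,\R)$. So
\[ c=\|\phi([X,Y])\|^2\leq\|\phi(X)\|^2\|\phi(Y)\|^2\leq c^2, \]
and $c\geq1$. The Ricci eigenvalues of this metric are $-\frac12,-\frac12,\frac12$, so every $c\geq1$ occurs by Section \ref{sec:beyond}. This completes the proof of Theorem \ref{thm:2step}.

\section{Final thoughts}

Two gaps remain between Theorems \ref{thm:main} and \ref{thm:sharp}.

\begin{question}
Does the first statement of Theorem \ref{thm:main} hold for every $c\geq2$?
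\end{question}

Step 3 needs only $c\geq2$. The factor of four is lost entirely in solving \eqref{eq:fixed}, where we used nothing about $K$ except the range of its eigenvalues. Some lower bound on $c$ persists even when $n$ is unrestricted. For the hyperbolic plane, with $[A,X]=X$ and $|A|=1$, two diagonal entries of $\phi(A)$ differ by $1$, as in Section \ref{sec:scale}. This forces $c\geq1$.

\begin{question}
For which $d$ is there an Einstein solvmanifold of dimension $d$ which does not embed in $T(d-1,\R)$ at any scale?
\end{question}

For $d=2,3,4$, real hyperbolic space is an example, since the strictly lower triangular matrices of size $d-1$ then contain no abelian subalgebra of dimension $d-1$. For larger $d$, the parameter count of Section \ref{sec:lower} excludes almost every metric on the filiform examples, but it says nothing about the Einstein metric itself.

\end{document}
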